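\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ov}{\overline}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fucik}{Fu\v{c}\'{\i}k}

\begin{document}
\title{Beyond the first \Fucik{} curve of the Laplacian:\\ termination of the higher curves and nonsolvability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On an interval, the \Fucik{} spectrum consists of infinitely many unbounded curves issuing from the eigenvalues. We show that this picture fails for the Dirichlet Laplacian in every dimension $N\ge3$. We construct a bounded domain, smooth except at one boundary point, whose \Fucik{} spectrum meets every non-diagonal ray, and every other line parallel to the diagonal, in a bounded set. The curves issuing from a large eigenvalue $\lambda$ can be made to terminate within distance $\lambda^{1-N/2+\delta}$ of the diagonal, and the exponent $1-N/2$ is optimal. In the region free of spectrum the forced problem is unsolvable for some right-hand side. On smooth domains, any prescribed compact set between the diagonal and the trivial lines can be cleared in the same way. For every $\gamma\ne0$ there is a bounded domain on which $-\Delta u=\lambda u+\gamma u^+$ has exactly three eigenvalues. Finally, on a compact quantum graph every ray meets the spectrum in an unbounded set.
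\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain with Dirichlet eigenvalues $\lambda_1<\lambda_2\le\lambda_3\le\dots$. Its \Fucik{} spectrum $\Sigma(\Omega)$ is the set of $(a,b)\in\R^2$ for which
\begin{equation}\label{eq:fucik}
-\Delta u=au^+-bu^-,\qquad u\in H^1_0(\Omega),
\end{equation}
has a nonzero solution, where $u^\pm=\max\{\pm u,0\}$. The notion goes back to \Fucik{} \cite{Fu} and Dancer \cite{Da77}. It replaces the ordinary spectrum in the study of equations whose nonlinearity has different slopes at $+\infty$ and $-\infty$, the model being
\begin{equation}\label{eq:forced}
-\Delta u=au^+-bu^-+f,\qquad u\in H^1_0(\Omega).
\end{equation}
The set $\Sigma(\Omega)$ is symmetric in the diagonal. It contains the points $(\lambda_k,\lambda_k)$ and the trivial lines $a=\lambda_1$ and $b=\lambda_1$. For $N=1$ it is known explicitly: unbounded decreasing curves pass through every $(\lambda_k,\lambda_k)$, $k\ge2$, and every ray in the open first quadrant crosses infinitely many of them.

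For $N\ge2$ much less is known. A first nontrivial curve through $(\lambda_2,\lambda_2)$ was obtained by de Figueiredo and Gossez \cite{dFG}, and by Cuesta, de Figueiredo and Gossez \cite{CFG} through a mountain pass argument. Decreasing curves issue from the higher diagonal points as well; see \cite{GK,Ruf} for simple eigenvalues and \cite{Sch,BFS,PS} for multiple ones. These constructions are local and operate in the square bounded by the neighbouring eigenvalues. Dancer studied the spectrum on generic domains and showed that even there it is more complicated than had been thought \cite{Da93,Da02}. Molle and Passaseo \cite{MP} found infinitely many curves asymptotic to the trivial lines. Recently Prajapati and Goel \cite{PG} constructed the first curve for the $p$-Laplacian on compact quantum graphs, computed its slopes at the diagonal, and proved nonresonance below it.

These works leave a basic question open. Do the higher curves continue globally, as the first one does? In its weakest form: does \eqref{eq:fucik} have infinitely many eigenvalues along a given ray, or along a given parallel to the diagonal? On the diagonal it does, but elsewhere the equation is not odd and Ljusternik--Schnirelmann theory does not apply. To our knowledge no counterexample was known. We show that the answer is negative in every dimension $N\ge3$.

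Let $\omega:[1,\infty)\to(0,\infty)$ be nonincreasing and let $\beta:[1,\infty)\to(1,\infty)$ be nondecreasing, with
\begin{equation}\label{eq:omega}
\int_1^\infty\frac{dt}{t^{N/2}\,\omega(t)}<\infty,\qquad \lim_{t\to\infty}\beta(t)=\infty .
\end{equation}
The function $\beta$ may grow as slowly as we please. Put
\[
\mathcal P=\{(a,b):\ a\ge1,\ \ \beta(a)\le b\le a-\omega(a)\}.
\]

\begin{theorem}\label{thm:main}
Let $N\ge3$ and $\varepsilon>0$.
\begin{enumerate}[label=(\roman*)]
\item There is a bounded domain $\Omega\subset\R^N$ with $|\lambda_1-1|<\varepsilon$, whose boundary is $C^\infty$ except at one point, such that $\Sigma(\Omega)\cap\mathcal P=\emptyset$. Moreover, for every $(a,b)\in\mathcal P$ there is $f\in L^\infty(\Omega)$ for which \eqref{eq:forced} has no solution.
\item If $\mathcal K\subset\{a>b>1\}$ is compact, there is a bounded domain with $C^\infty$ boundary and $|\lambda_1-1|<\varepsilon$ for which the same conclusions hold with $\mathcal K$ in place of $\mathcal P$.
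\end{enumerate}
\end{theorem}

Take for instance $\omega(t)=t^{1-N/2+\delta}$ with $0<\delta<\frac N2-1$, and $\beta(t)=1+\log(1+t)$. On the resulting domain, \emph{every} ray $a=\kappa b$ with $0<\kappa\ne1$ and \emph{every} line $a-b=\gamma\neq0$ meets the spectrum in a bounded set. For all large $k$, a decreasing curve of $\Sigma(\Omega)$ through $(\lambda_k,\lambda_k)$ cannot leave the strip $|a-b|<\omega(\lambda_k)$, since it would have to enter $\mathcal P$ or its mirror image. By (ii), the termination of higher curves close to the diagonal also occurs on smooth domains.

The second result gives an exact count. The two trivial lines and the first curve always contribute three points to a non-diagonal ray or parallel, and there need be no others.

\begin{theorem}\label{thm:three}
Let $N\ge3$. For every $\gamma\neq0$ there is a bounded domain $\Omega\subset\R^N$, smooth except at one boundary point, such that
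\[
-\Delta u=\lambda u+\gamma u^+,\qquad u\in H^1_0(\Omega),
\]
has a nonzero solution for exactly three values $\lambda\in\R$. For every $\kappa>1$ sufficiently close to $1$, the same holds for $-\Delta u=\lambda(\kappa u^+-u^-)$.
\end{theorem}

The third result marks the limits of the phenomenon.

\begin{theorem}\label{thm:limits}
\begin{enumerate}[label=(\roman*)]
\item For every bounded domain $\Omega\subset\R^N$, $N\ge2$, there is $c>0$ with the following property. If $\omega$ is continuous and $0\le\omega(t)\le c\,t^{1-N/2}$ for $t\ge1$, then the curve $b=a-\omega(a)$ meets $\Sigma(\Omega)$ in an unbounded set.
\item Let $1<p<\infty$ and let $\Gamma$ be a compact connected quantum graph, with Dirichlet conditions on a possibly empty vertex set $V_D$ such that $\Gamma\setminus V_D$ is connected, and Kirchhoff conditions elsewhere. Then every ray in the open first quadrant meets the \Fucik{} spectrum of the $p$-Laplacian on $\Gamma$ in an unbounded set.
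\end{enumerate}
\end{theorem}

By (i), the exponent $1-N/2$ in Theorem~\ref{thm:main} is optimal, and the statement about all parallel lines is false for $N=2$. Part (i) is a simple gap argument, akin to those used for perturbations from symmetry \cite{BB,St}. Part (ii) combines the results of \cite{PG} with recurrence on the torus of edge lengths, an idea taken from the linear theory \cite{BG}.

The proof of Theorem~\ref{thm:main} starts from the classical obstruction of Ambrosetti--Prodi type \cite{AP,KW}: a room whose first eigenvalue lies between $b$ and $a$ cannot sustain positive boundary data. We connect such a room to many interior points of a given domain by long thin tubes. These tubes transmit positive data far better than negative data, and for $N\ge3$ they do so while occupying arbitrarily little volume. A solution that is positive at any one of the points is thereby ruled out. One room suffices for a whole rectangle of parameters, so infinitely many rooms fit into a bounded set. Each new room has a resonance of its own, which we remove by a dominant tube leading to the preceding room. Domains made of rooms and passages are a standard tool \cite{CdV,Da88,HSS}; the new ingredient is the one-way tube.

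Paper organization: Section~\ref{s:prel} collects elliptic estimates and facts on varying domains. Section~\ref{s:con} constructs the domain. Section~\ref{s:prop} deduces Theorems~\ref{thm:main} and~\ref{thm:three}, and Section~\ref{s:lim} proves Theorem~\ref{thm:limits}.

\section{Preliminaries}\label{s:prel}

In Sections~\ref{s:prel}--\ref{s:prop}, $N\ge3$, all open sets lie in one fixed ball, and functions are extended by zero. We assume $a\ge b>0$ and write
\[
g(u)=au^+-bu^-=\max\{au,bu\}.
\]
For an open set $U$ and a measurable set $E$ we consider
\begin{equation}\label{eq:E}
-\Delta u=g(u)+s\one_E\quad\text{in }U,\qquad s\ge0 .
\end{equation}
Every solution satisfies $-\Delta u\ge au$ and $-\Delta u\ge bu$. A \emph{homogeneous solution} is a solution in $H^1_0(U)$ with $s=0$.

\begin{lemma}\label{l:std}
\begin{enumerate}[label=(\roman*)]
\item Let $B'\Subset B$ be balls and $q>0$. If $u$ solves \eqref{eq:E} and $\chi u\in H^1_0(U)$ for all $\chi\in C_c^\infty(B)$, then
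\[
\sup_{B'}|u|+\|\nabla u\|_{L^2(B')}\le C\bigl(\|u\|_{L^q(B)}+s\bigr),
\]
with $C$ independent of $U$ and locally bounded in $a$. The term $s$ may be omitted if $E\cap B=\emptyset$.
\item Let $0\le V(x)\le\Lambda<\lambda_1(U)$ and $m\ge0$. If $w\in H^1(U)$, $-\Delta w\ge Vw$ in $U$ and $w\ge-m$ on $\partial U$, then $w\ge-Cm$ in $U$. Here $C$ depends only on $\Lambda$ and a lower bound for $\lambda_1(U)-\Lambda$.
\item If $U$ is connected, a homogeneous solution that vanishes on a nonempty open subset of $U$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the zero extension satisfies $-\Delta|u|\le a|u|+s\one_E$ in $B$. The claim follows from local boundedness of subsolutions \cite[Theorem~4.1]{HL} and Caccioppoli's inequality. In (ii), $y=(w+m)^-\in H^1_0(U)$ satisfies $-\Delta y\le\Lambda(y+m)$. Testing with $y$ gives $\|y\|_2\le Cm$, and local boundedness gives $\sup y\le Cm$. Part (iii) is unique continuation for $|\Delta u|\le a|u|$; see \cite[Section~17.2]{Ho}.
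\end{proof}

Let $G_U$ be the inverse of the Dirichlet Laplacian of $U$, regarded as a compact operator on $L^2$ of the fixed ball. We write $U_n\to U$ if $\|G_{U_n}-G_U\|\to0$. Eigenvalues then converge. This convergence is equivalent to Mosco convergence \cite{Dan}: every weak $H^1$ limit point of functions in $H^1_0(U_n)$ lies in $H^1_0(U)$, and every element of $H^1_0(U)$ is a strong limit of such functions. We use three standard instances.
\begin{enumerate}[label=(M\arabic*)]
\item If $U_n\subset U$ and every compact subset of $U$ lies in $U_n$ for large $n$, then $U_n\to U$.
\item If $T_n$ is open and disjoint from $U$, and $|T_n|\to0$, then $U\cup T_n\to U$.
\item If $U_n'\to U$, and $U_n$ coincides with $U_n'$ outside neighbourhoods shrinking to a compact set of zero capacity, then $U_n\to U$.
\end{enumerate}
Here (M2) follows from the Faber--Krahn inequality, and (M3) from multiplication by capacitary cutoff functions. Since $N\ge3$, finite unions of points and segments have zero capacity, and removing them does not disconnect a domain.

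\begin{lemma}\label{l:smooth}
Let $U$ be a bounded domain with smooth one-sided boundary outside a compact set $K$, and let $O\supset K$ be open. There are smooth domains $U_n\subset U$ as in \textup{(M1)} with $U_n\setminus O=U\setminus O$ and $\ov{U_n}\cap K\cap\partial U=\emptyset$.
\end{lemma}

\begin{proof}
By a partition of un there is $\rho\in C^\infty(\R^N)$ with $\{\rho>0\}=U$ and $\nabla\rho\neq0$ on $\partial U\setminus K$. Take $0\le\chi\in C_c^\infty(O)$ equal to $1$ near $K$. Let $\tau_n\downarrow0$ be regular values of $\rho/\chi$ on $\{\chi>0\}$. Then $\{\rho>\tau_n\chi\}$ is smooth. Let $U_n$ be its component containing a fixed point of $U$. These components exhaust the connected set $U$. They contain $U\setminus O$ for large $n$, because $\ov U\setminus O$ is covered by finitely many balls on which $\chi=0$ and which meet $U$ in connected sets.
\end{proof}

We also need solutions with data concentrated near flat boundary points.

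\begin{definition}
A \emph{port} of $U$ is a point $z\in\partial U$ together with a ball $B_z$ centred at $z$ such that $U\cap B_z$ is a half-ball. On its flat face, $\partial_\nu$ denotes the inner normal derivative. Let $Z$ be a finite set of ports with disjoint balls, and let $\vartheta$ be a finite signed measure with compact support in their flat faces. A function $u\in L^1(U)$ solves \eqref{eq:E} \emph{with data $\vartheta$} if it solves the equation in $U$, if $\chi u\in H^1_0(U)$ for every smooth $\chi$ vanishing near $Z\cup\operatorname{supp}\vartheta$, and if
\begin{equation}\label{eq:weak}
\int_U\bigl(-u\Delta\zeta-(g(u)+s\one_E)\zeta\bigr)\,dx=\int\partial_\nu\zeta\,d\vartheta
\end{equation}
for all $z\in Z$ and all $\zeta\in C_c^\infty(B_z)$ vanishing on the flat face. If $\vartheta=\sum_z\theta_z\delta_z$ with $\theta_z\ge0$, we say that $u$ has \emph{poles} $\theta_z$.
\end{definition}

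By \eqref{eq:weak}, the odd reflection $\bar u$ of $u$ in the flat face satisfies
\begin{equation}\label{eq:odd}
-\Delta\bar u=\ov{g(u)+s\one_E}-2\,\partial_\nu\vartheta\quad\text{in }\mathcal D'(B_z),
\end{equation}
where the bar again denotes odd reflection. If $\theta_z=0$, a bootstrap shows that $u$ is $C^1$ up to the boundary near $z$, so that port can be discarded. By Green's formula, an $H^1$ solution that vanishes on $\partial U$ except on a small disc $O$ in a flat face has data $u\,dS|_O$.

Let $U$ be connected, with first eigenvalue $\mu$ and first eigenfunction $\phi>0$. Splitting $\phi$ by a cutoff near the ports and using it as a test function, we obtain
\begin{equation}\label{eq:AP}
\int_U\bigl((a-\mu)u^++(\mu-b)u^-+s\one_E\bigr)\phi\,dx=-\int\partial_\nu\phi\,d\vartheta .
\end{equation}
By Hopf's lemma $\partial_\nu\phi>0$ on the flat faces.

\begin{lemma}\label{l:comp}
Let $U_n\to U$, all these sets having the same half-balls at a finite, possibly empty, set $Z$ of ports. Let $u_n$ solve \eqref{eq:E} in $U_n$ with bounded parameters $(a_n,b_n)$, with $\|u_n\|_1+s_n=1$, and with data $\vartheta_n$. Assume that the supports of $\vartheta_n$ shrink to $Z$ and that the mass of the negative part of $\vartheta_n$ tends to zero. Then, along a subsequence, the parameters converge, $u_n\to u$ in $L^1$, and $\vartheta_n\rightharpoonup\sum_z\theta_z\delta_z$. The limit solves \eqref{eq:E} in $U$ with poles $\theta_z\ge0$, and $\|u\|_1+s=1$.

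Suppose that a ball $B$ misses $Z$ and that, for large $n$, $U_n\cap B=U\cap B$ is $B$ or a half of $B$. Then the convergence is $C^1$ on compact subsets of $\ov U\cap B$.
\end{lemma}

\begin{proof}
In \eqref{eq:weak} take $\zeta$ with $\partial_\nu\zeta=1$ near $z$. This bounds $\vartheta_n(B_z)$, and hence the total variation of $\vartheta_n$. By Lemma~\ref{l:std}(i), $(u_n)$ is bounded in $L^\infty\cap H^1$ outside every neighbourhood of $Z$. Near a port, \eqref{eq:odd} expresses a cutoff of $\bar u_n$ as a sum of convolutions of uniformly bounded measures with the Newtonian kernel and its first derivatives. These kernels are locally integrable, so the Kolmogorov--Riesz theorem gives precompactness in $L^1$ there as well. We pass to the limit in \eqref{eq:weak} directly, and away from $Z$ by Mosco convergence. The last assertion follows from local $W^{2,q}$ estimates.
\end{proof}

\begin{definition}
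Let $P\subset\{a\ge b>0\}$ be compact and nonempty. We say that $U$ \emph{excludes} $(P,E)$ if, for $(a,b)\in P$, the only solution $(u,s)\in H^1_0(U)\times[0,\infty)$ of \eqref{eq:E} is $(0,0)$. We say that $U$ \emph{excludes} $(P,E,w)$ if this remains true when a pole is allowed at the port $w$.
\end{definition}

If $U$ excludes $(P,E)$, then $\Sigma(U)\cap P=\emptyset$, and \eqref{eq:forced} with $f=\one_E$ is unsolvable for $(a,b)\in P$. By Lemma~\ref{l:comp}, if $U$ excludes $(P,E,w)$ and $U_n\to U$ have the same port $w$, then so does $U_n$ for large $n$.

Without a pole we need a quantitative form of this stability. Put
\[
\mathfrak m(U;P,E)=\inf\bigl\{\|u-G_U(g(u)+s\one_E)\|_2:\ (a,b)\in P,\ u\in L^2,\ s\ge0,\ \|u\|_2+s=1\bigr\}.
\]
As $G_U$ is compact, $U$ excludes $(P,E)$ if and only if $\mathfrak m(U;P,E)>0$. Clearly
\begin{equation}\label{eq:margin}
|\mathfrak m(U;P,E)-\mathfrak m(U';P,E)|\le C(P,E)\,\|G_U-G_{U'}\| .
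\end{equation}

\section{Construction of the domain}\label{s:con}

In this section we first build the tube. We then use it to attach one room to a given domain, and finally attach infinitely many rooms.

\subsection{A tube that favours positive data}

Write $x=(y,t)\in\R^{N-1}\times\R$. For $\delta>0$ consider the half-balls
\[
H^-=\{|x|<\delta,\ t<0\},\qquad H^+=\{|x-(0,\delta)|<\delta,\ t>\delta\},
\]
and let $S^\pm\subset\partial H^\pm$ be their closed hemispheres. Let $r\to0$ through values for which $\delta/(10r)$ is an integer. Choose a self-avoiding path $\Pi$ along the edges of the lattice $10r\,\mathbb Z^N$ from $(0,0)$ to $(0,\delta)$. We require that its first and last edges be vertical, that its other edges lie in $\{|y|<\delta/5,\ 0<t<\delta\}$, and that its number $J$ of edges satisfy
\[
r^{-5/2}\le J\le2r^{-5/2}.
\]
For small $r$ such a path is obtained by winding back and forth in a three-dimensional box, which contains at least $c\,r^{-3}$ lattice points. Put
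\[
T=\{x:\operatorname{dist}(x,\Pi)<r,\ 0\le t\le\delta\},\qquad X=H^-\cup T\cup H^+ ,
\]
and let $O^-=T\cap\{t=0\}$ and $O^+=T\cap\{t=\delta\}$ be the end discs. The set $X$ is a domain, $T\subset\{|y|<\delta/4\}$, and
\begin{equation}\label{eq:scales}
|T|\le Cr^{N-5/2}\to0,\qquad Jr^2\to\infty .
\end{equation}

Given $\Lambda>0$, we take $\delta$ so small that $\lambda_1(X)>2\Lambda$ for all $r$. This is possible since $|X|\le C\delta^N$. For a constant $V\in(0,\Lambda]$ let $h_V$ solve
\[
-\Delta h_V=Vh_V\ \text{ in }X,\qquad h_V=|t|\ \text{ on }S^-,\qquad h_V=0\ \text{ on }\partial X\setminus S^- .
\]
Then $h_V>0$ in $X$.

\begin{lemma}\label{l:gain}
There is $c=c(N)>0$ such that, for $0<b<a\le\Lambda$ and $\Lambda r^2\le1$,
\[
h_a\ge\bigl(1+c(a-b)r^2\bigr)^J\,h_b\quad\text{on }O^+ .
\]
\end{lemma}

\begin{proof}
Let $C_i$ be the open cylinder of radius $r$ and length $4r$ about the $i$-th edge of $\Pi$, centred at the midpoint $x_i$ of that edge. Its lateral boundary lies in $\partial X$. Its middle cross-section $Y_i$ separates $X$ into two components. Let $X_i$ be the one containing $H^+$, and put $X_0=X$. Then $C_i\subset X_{i-1}$.

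Let $v\in H^1_0(C_i)$ solve $-\Delta v=h_b$. We claim that
\begin{equation}\label{eq:cell}
v\ge c\,r^2h_b\quad\text{on }Y_i .
\end{equation}
Let $d$ be the distance to the lateral boundary. The function $h_b(x)e^{\sqrt b\,\xi}$ is positive and harmonic in $(x,\xi)\in C_i\times(-r,r)$, and it vanishes where $d=0$. After rescaling by $r$, Harnack's inequality, the Carleson estimate \cite[Chapter~11]{CS} and the boundary gradient estimate give
\[
h_b\ge c\,h_b(x_i)\ \text{ on }B(x_i,r/2),\qquad h_b\le C\,h_b(x_i)\,d/r\ \text{ on }Y_i .
\]
The first bound and Hopf's lemma in the rescaled cylinder give $v\ge c\,r^2h_b(x_i)\,d/r$ on $Y_i$. With the second bound this proves \eqref{eq:cell}.

Put $K=1+c(a-b)r^2$. We show by induction that $h_a\ge K^ih_b$ in $X_i$. For $i=0$ this is the maximum principle. If it holds for $i-1$, then $w=h_a-K^{i-1}h_b\ge0$ in $C_i$, and there
\[
-\Delta w=bw+(a-b)h_a\ge(a-b)K^{i-1}h_b .
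\]
Hence $w\ge(a-b)K^{i-1}v$, and \eqref{eq:cell} gives $h_a\ge K^ih_b$ on $Y_i$. The function $h_a-K^ih_b$ is a supersolution of $-\Delta-b$ in $X_i$ and vanishes on $\partial X_i\setminus Y_i$, so it is nonnegative in $X_i$. Finally, $O^+\subset X_J$.
\end{proof}

\subsection{Attaching one room}

Fix numbers $\mu_k,\eta_k,\beta_k>0$, $k\ge1$, such that
\begin{equation}\label{eq:data}
\mu_k+\eta_k<\mu_{k+1}-\eta_{k+1},\qquad\sum_k\mu_k^{-N/2}<\infty,\qquad 1<\beta_k\le\mu_k-\eta_k,\qquad\beta_k\to\infty .
\end{equation}
The rectangles to be cleared are
\[
P_k=\{(a,b):\ \mu_k+\eta_k\le a\le\mu_{k+1}+\eta_{k+1},\ \ \beta_k\le b\le\mu_k-\eta_k\}.
\]

Let $M\subset\{x_N<0\}$ be a ball with $0\in\partial M$ and $\lambda_1(M)=1$. The \emph{rooms} $R_k$ are open cubes with $\lambda_1(R_k)=\mu_k$. We place them so that their closures are pairwise disjoint, lie in $\{x_N>0\}$, and converge to $\{0\}$. This is possible because their volumes are summable. Indeed, enclose each closed room in an open cube of comparable dyadic side. Cubes of dyadic sides and total volume at most $2^{-jN}$ can be packed, in decreasing order, into a cube of side $2^{-j}$. We pack successive finite blocks of the sequence into disjoint cubes of side $2^{-j}$ tending to $0$, and place the finitely many initial rooms elsewhere.

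Let $w_k$ be the centre of the top face of $R_k$, and let $E_k\Subset R_k$ be a ball. Choose balls $B_k=B(0,\rho_k)$ with $\rho_k\to0$ such that
\begin{equation}\label{eq:balls}
\ov{R_l}\subset B_k\ \text{ for }l\ge k-1,\qquad\lambda_1(M\cap B_k)<\beta_k .
\end{equation}
Such balls exist since $\beta_k>1$ and $\beta_k\to\infty$.

We call a bounded smooth domain $\Omega_k$ \emph{$k$-admissible} if:
\begin{enumerate}[label=(\alph*)]
\item it coincides with $M$ near $0$, and $\ov{\Omega_k}\cap\ov{R_l}=\emptyset$ for $l>k$;
\item $\lambda_1(\Omega_k\cap M\cap B_l)<\beta_l$ for $l>k$;
\item if $k\ge1$, then $w_k$ is a port of $\Omega_k$, and $\Omega_k$ excludes $(P_k,E_k,w_k)$.
\end{enumerate}
Thus $\Omega_0=M$ is $0$-admissible.

\begin{prop}\label{p:step}
Let $k\ge1$ and let $\Omega_{k-1}$ be $(k-1)$-admissible. Let $\varepsilon_k>0$, and let $\mathcal S\subset\Omega_{k-1}$ be a finite union of closed segments. There is a $k$-admissible domain $\Omega_k\supset\mathcal S$ such that
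\begin{equation}\label{eq:close}
\Omega_k\setminus B_k=\Omega_{k-1}\setminus B_k,\qquad\|G_{\Omega_k}-G_{\Omega_{k-1}\cup R_k}\|<\varepsilon_k ,
\end{equation}
and such that, if $k\ge2$, $\Omega_k$ excludes $(P_{k-1},E_{k-1})$.
\end{prop}

The last assertion is not a consequence of \eqref{eq:close}, because $P_{k-1}$ meets the line $a=\mu_k$, which belongs to $\Sigma(R_k)$.

\begin{proof}
We modify $\Omega_{k-1}\cup R_k$ finitely many times, inside compact subsets of $B_k\setminus\{0\}$. Each time the current set is replaced by an arbitrarily close one in the sense of Section~\ref{s:prel}, so \eqref{eq:close} can be maintained. So can (b): a given modification affects only finitely many of the sets $B_l$, and the corresponding strict inequalities persist when the modification is small. We do not mention these two requirements again. If $k=1$, everything concerning $P_{k-1}$ and the index $j=0$ is to be omitted. Put $\Lambda=\mu_{k+1}+\eta_{k+1}$.

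\medskip\emph{Step 1: detecting positivity.}
Every nonzero homogeneous solution $u$ in $\Omega_{k-1}$ with $(a,b)\in P_k$ is positive somewhere in $W=\Omega_{k-1}\cap M\cap B_k$. Otherwise $-u$ would be a nonnegative solution of $-\Delta v=bv$ in a component of $W$ whose first eigenvalue is less than $\beta_k\le b$. It would vanish there, contrary to Lemma~\ref{l:std}(iii).

By Lemma~\ref{l:comp}, the $L^1$-normalized solutions form a compact set for locally uniform convergence. Hence there are distinct points $x_1,\dots,x_m\in W\setminus\mathcal S$, $m\ge1$, such that each of these solutions is positive at some $x_j$.

Let $Q_j$ be the closed cube of side $\sigma$ centred at $x_j$, and put $D^\flat=\Omega_{k-1}\setminus\bigcup_jQ_j$. For small $\sigma$ this is a domain containing $\mathcal S$, and $D^\flat\to\Omega_{k-1}$ as $\sigma\to0$. We claim that, for small $\sigma$, each nonzero homogeneous solution in $D^\flat$ with parameters in $P_k$ is positive in $2Q_j\setminus Q_j$ for some $j$.

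If not, normalized counterexamples $u_n$ with $\sigma_n\to0$ converge to a nonzero solution $u$ in $\Omega_{k-1}$, and $u(x_j)>0$ for some $j$. Take a ball $B\Subset\Omega_{k-1}$ about $x_j$, whose closure contains no other $x_i$, with $u>0$ on $\ov B$ and $\lambda_1(B)>\Lambda$. For large $n$ we have $u_n>0$ on $\partial B$. The maximum principle gives $u_n>0$ in $B\setminus Q_j$, a contradiction.

Fix $\sigma$ so small that the claim holds and $D^\flat$ excludes $(P_{k-1},E_{k-1},w_{k-1})$.

\medskip\emph{Step 2: making space.}
Let $z_j$ be the centre of a face of $Q_j$ for $j\ge1$, and let $z_0=w_{k-1}$. These points are ports of $D^\flat$. Let $\iota_j$ be a rigid motion that takes $0$ to $z_j$ and takes $\{t<0\}$ locally onto $D^\flat$. Put
\[
L=\{|y|\le2\delta,\ -2\delta\le t\le3\delta\},\qquad A=\{|y|<2\delta,\ \delta<t<3\delta\}\supset H^+ .
\]
A subscript $j$ on $L,A,H^\pm,S^\pm,O^\pm,T$ or $X$ will now denote the image under $\iota_j$. We use the coordinates $(y,t)$ in each $L_j$.

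Fix $\delta$ so small that $\lambda_1(X)>2\Lambda$, that $\lambda_1(A)>\Lambda$, that adding the sets $A_j$ is a small modification by (M2), and that the boxes $L_j$ have the following properties. They are pairwise disjoint subsets of $B_k\setminus\{0\}$. They miss $E_{k-1}$ and all $\ov{R_l}$ with $l\ge k$. They meet $\ov{D^\flat}$ exactly in their parts $\{t\le0\}$, and $L_j\subset2Q_j$ for $j\ge1$.

The complement of $\{0\}\cup\mathcal S\cup\bigcup_jL_j\cup\bigcup_{l\ge k}\ov{R_l}$ in $B_k$ is open and connected. Through it we draw polygonal arcs $I_j$ from $\iota_j(0,3\delta)$ to points of $\partial R_k\setminus\{w_k\}$. As $N\ge3$, they may be taken pairwise disjoint.

Apply Lemma~\ref{l:smooth} to the domain $D^\flat\setminus\bigcup_jI_j$, with $K$ the union of the arcs and of the $(N-2)$-dimensional faces of the cubes. Since arcs have zero capacity, we obtain smooth domains $D\supset\mathcal S$, arbitrarily close to $D^\flat$, which coincide with $D^\flat$ in the boxes $L_j$ and whose closures miss the arcs. We fix one with the following properties.
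\begin{enumerate}[label=(\Alph*)]
\item For each nonzero homogeneous solution $u$ in $D$ with parameters in $P_k$, there are $i\ge1$ and $c>0$ such that $u\ge c|t|$ in $H_i^-$.
\item $D$ excludes $(P_{k-1},E_{k-1},z_0)$.
\end{enumerate}
Both hold for $D^\flat$, the first by Step~1 and Hopf's lemma. Both pass to close approximations by Lemma~\ref{l:comp}; for (A) we use $C^1$ convergence on $\ov{H_i^-}$.

Property (B) improves to the following.
\begin{enumerate}
\item[(B$'$)] There is $\epsilon>0$ such that, for $(a,b)\in P_{k-1}$ and $E=E_{k-1}$, equation \eqref{eq:E} in $D$ has no solution $(u,s)\neq(0,0)$ with poles $\theta_0,\dots,\theta_m$ at $z_0,\dots,z_m$ satisfying $\theta_j\le2\epsilon\theta_0$ for all $j\ge1$.
\end{enumerate}
Indeed, by Lemma~\ref{l:comp}, normalized counterexamples with $\epsilon\to0$ would converge to a nontrivial solution with a pole at $z_0$ only.

\medskip\emph{Step 3: extending the room.}
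Let $R$ be the union of $R_k$, the chambers $A_j$, and the open $\tau_j$-neighbourhoods of the arcs $I_j$. For small $\tau_j$, this is a domain whose closure misses $\ov D$ and all $\ov{R_l}$ with $l>k$. The point $w_k$ and the points $\iota_j(0,\delta)$ are ports of $R$. By (M3), $R\to R_k\cup\bigcup_jA_j$ as the $\tau_j$ tend to zero. We may therefore assume that $\mu=\lambda_1(R)$ satisfies
\begin{equation}\label{eq:mu}
\mu_k-\eta_k/2<\mu\le\mu_k .
\end{equation}

Let $\phi>0$ be the $L^1$-normalized first eigenfunction of $R$. Fix $\tau_0$ and let $\tau_1,\dots,\tau_m\to0$. The chambers $A_1,\dots,A_m$ become separate components with first eigenvalue above $\mu_k$. By Lemma~\ref{l:comp}, $\phi\to0$ in $C^1(\ov{H_j^+})$ for $j\ge1$. In $C^1(\ov{H_0^+})$, on the other hand, $\phi$ tends to the positive first eigenfunction of the remaining component. By Hopf's lemma we can thus fix $R$ so that
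\begin{equation}\label{eq:dom}
\phi\circ\iota_j\le\epsilon\,\phi\circ\iota_0\quad\text{on }\ov{H^+},\qquad j=1,\dots,m .
\end{equation}

Now insert congruent copies of the tube, and put
\[
\Omega^r=D\cup R\cup\bigcup_jT_j .
\]
This is a domain, and $\Omega^r\to D\cup R$ as $r\to0$, by \eqref{eq:scales}, (M2) and (M3). From now on constants are independent of $r$, and we pass to subsequences without comment. A ball of radius $\delta/2$ centred on $S_j^-$ meets $\Omega^r$ only in $D$, and one centred on $S_j^+$ meets it only in $A_j$.

\medskip\emph{Step 4: for small $r$, $\Omega^r$ excludes $(P_k,E_k,w_k)$.}
Suppose not. Then there are solutions $(u_r,s_r)$ with $(a_r,b_r)\in P_k$, with a pole $\theta_r\ge0$ at $w_k$, and with $\|u_r\|_1+s_r=1$. They converge to a nontrivial solution $(u,s)$ in $D\cup R$. By \eqref{eq:mu}, $b<\mu<a$ on $P_k$, so \eqref{eq:AP} in $R$ shows that $u=0$ in $R$ and $s=0$. Thus $u$ is a nonzero homogeneous solution in $D$.

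By (A) and $C^1$ convergence near the hemispheres, there is an index $i$ such that, for small $r$,
\[
u_r\ge c|t|\ \text{ on }S_i^-,\qquad u_r\ge-C|t|\ \text{ on }S_j^-\ \text{ for all }j.
\]
Put $e_r=\int_R|u_r|\phi\,dx$. Near $S_j^+$ the function $\phi$ is comparable to the distance from the flat face, so $\phi^{-1/2}$ is integrable there. Lemma~\ref{l:std}(i) with $q=1/3$ and H\"older's inequality give
\[
|u_r|\le Ce_r\quad\text{on }S_j^+\ \text{ for all }j.
\]
We now use $-\Delta u_r\ge a_ru_r$ in $X_i$, and $-\Delta u_r\ge b_ru_r$ in the other sets $X_j$. Lemma~\ref{l:std}(ii) yields, in $X$,
\begin{equation}\label{eq:two}
u_r\circ\iota_i\ge c\,h_{a_r}-Ce_r,\qquad u_r\circ\iota_j\ge-C\,h_{b_r}-Ce_r\quad(j\ne i).
\end{equation}
Since $a_r-b_r\ge2\eta_k$, Lemma~\ref{l:gain} and \eqref{eq:scales} give $h_{a_r}\ge K_rh_{b_r}$ on $O^+$, with $K_r\to\infty$.

The restriction of $u_r$ to $R$ has data $\theta_r\delta_{w_k}+\sum_ju_r\,dS|_{O_j^+}$. On the discs $O_j^+$, $\partial_\nu\phi$ lies between two positive constants. In \eqref{eq:AP} the terms containing $s_r$ and $\theta_r$ have a favourable sign, so \eqref{eq:two} gives
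\[
\frac{\eta_k}2\,e_r\le-\sum_j\int_{O_j^+}u_r\,\partial_\nu\phi\,dS\le-(cK_r-C)\int_{O^+}h_{b_r}\,dS+Cr^{N-1}e_r .
\]
For small $r$ the last term is absorbed on the left, and the remaining term on the right is strictly negative. This is a contradiction.

\medskip\emph{Step 5: for small $r$, $\Omega^r$ excludes $(P_{k-1},E_{k-1})$.}
Suppose not, and let $(u_r,s_r)$ be solutions with $u_r\in H^1_0(\Omega^r)$, $(a_r,b_r)\in P_{k-1}$ and $\|u_r\|_1+s_r=1$. By (B), their limit $(u,s)$ has $s=0$ and $u=0$ in $D$. In $R$ we have $b<\mu$, so testing with $u^-$ gives $u\ge0$. Hence $u=\phi$. By \eqref{eq:dom} and $C^1$ convergence near the hemispheres, for small $r$,
\begin{equation}\label{eq:dom2}
u_r\circ\iota_j\le2\epsilon\,u_r\circ\iota_0\quad\text{on }S^+,\qquad j=1,\dots,m .
\end{equation}

We renormalize in $D$. The number $n_r=\|u_r\|_{L^1(D)}+s_r$ is positive by Lemma~\ref{l:std}(iii). Put $v_r=u_r/n_r$. By Lemma~\ref{l:std}(i),
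\begin{equation}\label{eq:low}
|v_r|\le C\quad\text{on }S_j^-\ \text{ for all }j.
\end{equation}
The first eigenvalue of $R\cup\bigcup_jX_j$ tends to $\mu$, while $b_r\le\mu_{k-1}<\mu$. Lemma~\ref{l:std}(ii) and \eqref{eq:low} therefore give $v_r\ge-C$ on this set. Consequently the data $\vartheta_r=\sum_jv_r\,dS|_{O_j^-}$ of $v_r|_D$ have negative parts of mass $O(r^{N-1})$.

Apply Lemma~\ref{l:comp} on the fixed domain $D$. The pairs $(v_r|_D,s_r/n_r)$ converge to a nontrivial solution in $D$ with poles
\[
\theta_j=\lim\int_{O_j^-}v_r\,dS\ge0 .
\]
For $j\ge1$ consider $w=2\epsilon\,v_r\circ\iota_0-v_r\circ\iota_j$ on $X$. As $g$ is positively homogeneous with slopes in $[b_r,a_r]$, we have $-\Delta w=V(x)w$ with $b_r\le V\le a_r$. By \eqref{eq:dom2} and \eqref{eq:low}, $w\ge-C$ on $\partial X$. Lemma~\ref{l:std}(ii) gives $w\ge-C$ in $X$. Integrating over $O^-$ and letting $r\to0$, we obtain $\theta_j\le2\epsilon\theta_0$. This contradicts (B$'$).

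\medskip\emph{Step 6: smoothing.}
Fix $r$ for which Steps~4 and~5 apply. The boundary of $\Omega^r$ is smooth outside a compact subset of $B_k\setminus\{0,w_k\}$. Let $\Omega_k$ be a close approximation given by Lemma~\ref{l:smooth}, with $O\Subset B_k\setminus\{0,w_k\}$. Both exclusion properties are stable, so $\Omega_k$ has all the required properties.
\end{proof}

\subsection{Attaching all rooms}

\begin{prop}\label{p:all}
Assume \eqref{eq:data} and let $\varepsilon>0$. There is a bounded domain $\Omega$, with smooth boundary away from $0$, which excludes $(P_k,E_k)$ for every $k$ and satisfies
\begin{equation}\label{eq:res}
\|G_\Omega-G_{M\cup\bigcup_lR_l}\|\le\varepsilon .
\end{equation}
For every $k_0$ there is also a bounded smooth domain, with first eigenvalue arbitrarily close to $1$, which excludes $(P_k,E_k)$ for all $k\le k_0$.
\end{prop}

\begin{proof}
Starting from $\Omega_0=M$, apply Proposition~\ref{p:step} repeatedly, with $\varepsilon_k$ and $\mathcal S$ specified below. Put $\widehat\Omega_k=\Omega_k\cup\bigcup_{l>k}R_l$, so that $\|G_{\widehat\Omega_k}-G_{\widehat\Omega_{k-1}}\|<\varepsilon_k$.

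The domain $\Omega_{j+1}$ excludes $(P_j,E_j)$. So does $\widehat\Omega_{j+1}$, because $a<\mu_l$ on $P_j$ for $l\ge j+2$. Thus $\mathfrak m_j=\mathfrak m(\widehat\Omega_{j+1};P_j,E_j)>0$. At stage $k$ the numbers $\mathfrak m_j$ with $j\le k-2$ are already determined, and we choose
\[
\varepsilon_k\le2^{-k}\varepsilon,\qquad C(P_j,E_j)\,\varepsilon_k\le2^{-k}\mathfrak m_j\quad(j\le k-2).
\]
By \eqref{eq:margin},
\begin{equation}\label{eq:keep}
\mathfrak m(\widehat\Omega_k;P_j,E_j)\ge\mathfrak m_j/2\qquad\text{for all }k\ge j+1 .
\end{equation}
The domain $\Omega_{k_0+1}$, with $\varepsilon$ small, therefore proves the last assertion.

Let $\ov B{}'_k$ be the closed ball about $0$ of radius $\sup_{l>k}\rho_l$, which tends to zero. Outside it, the sets $\Omega_l$ and $\widehat\Omega_l$ with $l\ge k$ all coincide with $\Omega_k$. Put
\[
\Omega=\bigcup_k\bigl(\Omega_k\setminus\ov B{}'_k\bigr).
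\]
This set is open and bounded, and its boundary is smooth away from $0$. By (M3), $\widehat\Omega_k\to\Omega$. This gives \eqref{eq:res}, and \eqref{eq:margin} and \eqref{eq:keep} show that $\Omega$ excludes every $(P_j,E_j)$.

It remains to choose $\mathcal S$ so that $\Omega$ is connected. After stage $k$, cover the closure of $\Omega_k\setminus2\ov B{}'_k$ by finitely many balls that miss $\ov B{}'_k$ and meet $\Omega_k$ in nonempty connected sets. Join each of these sets to a fixed base point by a polygonal arc in $\Omega_k$. Include the base point and these arcs in $\mathcal S$ at all later stages. The arcs then lie in $\Omega$, and every point of $\Omega$ is joined to the base point within $\Omega$.
\end{proof}

\section{Properties of the spectrum}\label{s:prop}

We now choose the numbers in \eqref{eq:data}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Since $N\ge3$, we may replace $\omega$ by $\min\{\omega,1\}$ without violating \eqref{eq:omega}. Take $\mu_1\in(1,\beta(1))$ and define
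\[
\mu_{k+1}=\mu_k+d_k,\qquad d_k=\tfrac13\,\omega(\mu_k+2).
\]
Then $\mu_k\to\infty$. As $1/\omega$ is nondecreasing,
\[
\mu_k^{-N/2}=\frac{3d_k}{\mu_k^{N/2}\,\omega(\mu_k+2)}\le C\int_{\mu_k+2}^{\mu_{k+1}+2}\frac{dt}{t^{N/2}\omega(t)},
\]
so $\sum_k\mu_k^{-N/2}<\infty$. Choose $\eta_k>0$ with $\eta_k+\eta_{k+1}<d_k$ and $1<\mu_1-\eta_1<\mu_1+\eta_1<\beta(1)$. Put $\beta_k=\min\{\beta(\mu_k),\mu_k-\eta_k\}$. Then \eqref{eq:data} holds.

Let $(a,b)\in\mathcal P$. Since $a>\beta(1)$, there is $k$ with $\mu_k+\eta_k\le a\le\mu_{k+1}+\eta_{k+1}$. In particular $a\le\mu_k+2$, so $\omega(a)\ge3d_k$. Hence
\[
\beta_k\le\beta(a)\le b\le\mu_{k+1}+\eta_{k+1}-3d_k\le\mu_k-\eta_k .
\]
Thus $\mathcal P\subset\bigcup_kP_k$, and Proposition~\ref{p:all} gives the domain. By \eqref{eq:res}, its first eigenvalue can be made arbitrarily close to $1$.

(ii) Choose $\omega$ equal to a small constant, and choose $\beta$ close to $1$ on a long interval, so that $\mathcal K\subset\mathcal P$. Finitely many $P_k$ cover $\mathcal K$, and the last assertion of Proposition~\ref{p:all} applies.
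\end{proof}

For Theorem~\ref{thm:three} we recall two known facts about an arbitrary bounded domain.

First, $\Sigma(\Omega)$ contains a continuous curve $\{(\gamma+c(\gamma),c(\gamma)):\gamma\ge0\}$ with $\lambda_1<c(\gamma)\le\lambda_2$ \cite{CFG}.

Second, we use the reduction of Gallou\"et and Kavian \cite{GK}. Assume $\lambda_2<\lambda_3$, let $\phi_1,\phi_2,\dots$ be $L^2$-orthonormal eigenfunctions, and let $a,b\in(\lambda_1,\lambda_3)$. For $f\in L^2(\Omega)$ the functional
\[
\mathcal J_f(u)=\int_\Omega\bigl(|\nabla u|^2-a(u^+)^2-b(u^-)^2-2fu\bigr)\,dx
\]
is uniformly concave along $\phi_1$ and uniformly convex along $Y=\{\phi_1,\phi_2\}^\perp$. The function
\[
j_f(\tau)=\max_{\xi\in\R}\,\min_{y\in Y}\,\mathcal J_f(\xi\phi_1+\tau\phi_2+y)
\]
is $C^1$, and its critical points correspond bijectively to the solutions of \eqref{eq:forced}. With $c_\pm(a,b)=j_0(\pm1)$, one has $j_0(\tau)=c_\pm\tau^2$ for $\pm\tau\ge0$, and $j_f(\tau)=j_0(\tau)+O(1+|\tau|)$. Consequently $(a,b)\in\Sigma(\Omega)$ if and only if $c_+c_-=0$. Moreover, \eqref{eq:forced} is solvable for all $f$ if $c_+<0$ and $c_-<0$, since $j_f$ then has a maximum.

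\begin{proof}[Proof of Theorem~\ref{thm:three}]
By the symmetry of the spectrum and by dilation, we may assume that $\gamma>0$ is small. We count the points of the spectrum on the line $a=\Phi(b)$, where
\[
\Phi(b)=b+\gamma,\quad\mu_k=1+\tfrac23k\gamma,\qquad\text{respectively}\qquad\Phi(b)=\kappa b,\quad\mu_k=\kappa^{2k/3}.
\]
In both cases $\sum_k\mu_k^{-N/2}<\infty$, $\mu_{k+1}<\Phi(\mu_k)$ and $1<\mu_1<\Phi(1)<\mu_2$. Fix $b_0\in(1,\mu_1)$ with $\Phi(b_0)<\mu_2$, and put $\beta_k=\max\{b_0,\Phi^{-1}(\mu_k)\}$. Choose the $\eta_k$ so small that \eqref{eq:data} holds and
\[
\mu_1+\eta_1<\Phi(1),\qquad\mu_{k+1}+\eta_{k+1}\le\Phi(\mu_k-\eta_k).
\]
Then $(\Phi(b),b)\in\bigcup_kP_k$ for every $b\ge b_0$.

If $\gamma$, respectively $\kappa-1$, is small, the first three eigenvalues of $M\cup\bigcup_lR_l$ are $1,\mu_1,\mu_2$. Proposition~\ref{p:all}, with $\varepsilon$ small, gives a domain with
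\[
\lambda_1<b_0,\qquad\lambda_2<\lambda_3,\qquad\Phi(b_0)<\lambda_3 .
\]
Its spectrum contains no point $(\Phi(b),b)$ with $b\ge b_0$, and \eqref{eq:forced} is unsolvable at $(\Phi(b_0),b_0)$ for some $f$.

If $b<\lambda_1$, testing with $u^-$ shows that every solution of \eqref{eq:fucik} is nonnegative, so a nonzero solution exists only for $a=\lambda_1$. The range $b\le\lambda_1$ therefore contributes exactly the two trivial points.

On $(\lambda_1,b_0]$ the functions $c_\pm(\Phi(b),b)$ are strictly decreasing. Indeed, raising both $a$ and $b$ by at least $h>0$ lowers $\mathcal J_0(\xi\phi_1\pm\phi_2+y)$ by at least $h$. If two points of the spectrum had $b\in(\lambda_1,b_0)$, both functions would be negative at $b_0$, contradicting nonsolvability there. So there is at most one such point, and the first curve provides one.
\end{proof}

\section{Existence of infinitely many points}\label{s:lim}

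\begin{proof}[Proof of Theorem~\ref{thm:limits}]
(i) By \cite{LY}, $\lambda_k^{N/2}\ge c_0k$ with $c_0>0$. Take $0<c<c_0/(2N)$. Then
\begin{equation}\label{eq:gap}
\lambda_{k+1}-\lambda_k>2c\,\lambda_k^{1-N/2}\quad\text{for infinitely many }k.
\end{equation}
Otherwise $\lambda_{k+1}/\lambda_k\to1$ and $\lambda_{k+1}^{N/2}-\lambda_k^{N/2}\le2Nc$ for large $k$, contrary to the lower bound.

For large $k$ as in \eqref{eq:gap}, the point of the curve with $a=\lambda_k+2c\lambda_k^{1-N/2}$ lies in the square $(\lambda_k,\lambda_{k+1})^2$. This square misses $\Sigma(\Omega)$. The critical groups of $\mathcal J_0$ at $0$ are constant along paths in $\R^2\setminus\Sigma(\Omega)$, by their homotopy invariance \cite{CH,PS}. In the square they are therefore those of a nondegenerate quadratic form of index $k$, which are nontrivial exactly in dimension $k$. Hence the curve meets $\Sigma(\Omega)$ between any two of these squares.

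(ii) By symmetry, fix $a\ge b>0$. Let $\ell=(\ell_e)$ be the edge lengths of $\Gamma$, and let $\Gamma_{\ell'}$ be the same graph with lengths $\ell'$. We first define a continuous function $F$ of the lengths whose vanishing at $\ell'$ implies that $(a,b)$ is in the \Fucik{} spectrum of $\Gamma_{\ell'}$.

If $V_D\neq\emptyset$, put $F(\ell')=\lambda_{1,p}(\Gamma_{\ell'},V_D)-a$. If $V_D=\emptyset$, put $F(\ell')=\alpha(\ell')-b$, where
\[
\alpha(\ell')=\inf_P\,\max_{u\in P}\,\frac{\int_{\Gamma_{\ell'}}|u'|^p-(a-b)\int_{\Gamma_{\ell'}}(u^+)^p}{\int_{\Gamma_{\ell'}}|u|^p}
\]
and $P$ runs over the paths from $-1$ to $1$ in $W^{1,p}(\Gamma_{\ell'})\setminus\{0\}$. By \cite[Theorem~1.1]{PG}, the point $(a-b+\alpha,\alpha)$ is in the spectrum, and $\bar\lambda<\alpha\le\lambda_{2,p}$. Here $\bar\lambda>0$ is the least first eigenvalue obtained by imposing a Dirichlet condition at a single point.

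In both cases $F$ is continuous, as one sees by rescaling the edges to unit length. Since eigenvalues scale like $\sigma^{-p}$ under $\ell\mapsto\sigma\ell$, there are $0<\sigma_1<\sigma_2$ with $F(\sigma_1\ell)>0>F(\sigma_2\ell)$.

By conservation of energy and homogeneity, the nonzero solutions of
\[
-(|u'|^{p-2}u')'=a(u^+)^{p-1}-b(u^-)^{p-1}
\]
extend periodically to $\R$, with a common period $\tau$. Lengthening edges by multiples of $\tau$ therefore preserves membership of $(a,b)$ in the spectrum.

By simultaneous Diophantine approximation there are arbitrarily large $n$ with $n\ell=\tau\mathbf k+\xi$, where $\mathbf k$ has nonnegative integer entries and $\xi$ is as small as we wish. The intermediate value theorem gives $\sigma\in[\sigma_1,\sigma_2]$ with $F(\sigma\ell+\xi)=0$. Then $(a,b)$ is in the spectrum of $\Gamma_{(\sigma+n)\ell}$. After rescaling, $(\sigma+n)^p(a,b)$ is in the spectrum of $\Gamma$.
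\end{proof}

Three problems are not settled here. The first is whether a non-diagonal ray or parallel can meet the spectrum of a \emph{smooth} domain in a bounded set; our rooms accumulate at a singular boundary point, and for smooth domains we clear only compact sets. The second concerns rays when $N=2$, where arcs have positive capacity and the two limits in \eqref{eq:scales} are incompatible. The third is whether Theorem~\ref{thm:main} holds for the $p$-Laplacian with $p\neq2$, since our proof uses unique continuation and linear comparison functions.

\end{document}
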